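\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem*{notation}{Notation}

\newcommand{\sSet}{\operatorname{Set}_\Delta}
\newcommand{\mbS}{(\operatorname{Set}_\Delta^{\mathbf{mb}})_{/S}}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\id}{\operatorname{id}}

\title{2-Cartesian fibrations: A short construction of the model structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
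Abell\'an Garc\'ia and Stern showed that the 2-Cartesian fibrations over a scaled simplicial set $S$ are the fibrant objects of a left proper combinatorial simplicial model structure on marked biscaled simplicial sets over $S$. We give a short proof of this theorem for arbitrary $S$. Doubling a vertex of a horn produces another horn, whose fillers are the paths between fillers of the first. By induction, all spaces of fillers are contractible. As a result, the proof needs neither the pushout-product axiom for anodyne maps, nor the fibrewise description of weak equivalences, nor any theorem about $\infty$-bicategories.
\end{abstract}

\tableofcontents

\section{Introduction}

Fibrations allow one to handle a homotopy coherent diagram without writing down its coherences. For diagrams of $\infty$-bicategories, this role is played by the \emph{2-Cartesian fibrations} of Abell\'an Garc\'ia and Stern \cite{AS}. They are defined by lifting properties against eleven families of maps of simplicial sets carrying a marking and two scalings. The main theorem of \cite{AS} makes them the fibrant objects of a model category. An analogue for another variance appears in \cite{Ab}.

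The proof in \cite{AS} rests on two long arguments. The first is a pushout-product axiom \cite[Prop.~3.10]{AS}, checked in 44 cases. The hardest of these filter a product $\Delta^n\times\Delta^m$ by shuffles or appeal to Lurie's corresponding result for scaled simplicial sets \cite[Prop.~3.1.8]{Lu}. The second shows that weak equivalences are detected on fibres \cite[Prop.~3.35]{AS}. The proof also draws on the model structure for $\infty$-bicategories and its description by Gagna, Harpaz and Lanari \cite{GHL}.

The general constructions of Cisinski, Olschok and Nguyen \cite{Ci,Ol,Ng} offer a way around the second argument, but they leave the main difficulty of the first in place. They enlarge the given anodyne maps by iterated pushout-products with an interval, and one must still prove that this does not change the fibrant objects. For scaled simplicial sets, \cite{GHL} does so with the help of \cite[Prop.~3.1.8]{Lu}. Our purpose is to show that these products need not be decomposed at all.

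\subsection{Horns and their fillers}

A 2-Cartesian fibration admits fillers for certain horns. The model structure requires more, namely that each \emph{space} of fillers be contractible.

There is a classical way to compare two fillers of a horn $\Lambda^n_i$. One doubles a vertex other than $i$, uses the two fillers as two faces of an $(n+1)$-dimensional horn, and takes the remaining faces to be degenerate. We will see that the space of fillers of this new horn is the space of paths between the two given fillers. The new horn can be doubled in its turn. If all the horns so obtained can be filled, then all their spaces of fillers are non-empty, hence connected, hence simply connected, and so on.

This argument suits decorated simplicial sets well. Doubling raises the dimension, and the decorations live in dimensions one and two, so there is very little to check. Moreover, seven of the eleven generating families only add decorations, and for them the space of fillers is a single point.

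Testing contractibility on iterated codiagonals is a standard device in localization theory; see \cite{Bo} and \cite[\S6]{La}. A related operation, widening a vertex to an isomorphism, is used by Feller \cite{Fe}. Our contribution is the observation that the homotopy codiagonal of each horn in \cite{AS} is a single horn of the same type, and that this suffices to build the model structure.

\subsection{Main results}

We prove \cite[Thm.~3.38]{AS} in full, with the definitions given there.

\begin{thm*}[\ref{thm:main}]
For every scaled simplicial set $S$, the category $\mbS$ carries a unique model structure in which
\begin{itemize}
\item[C)] the cofibrations are the maps whose underlying simplicial map is a monomorphism;
\item[F)] the fibrant objects are the 2-Cartesian fibrations.
\end{itemize}
This model structure is left proper, combinatorial and simplicial.
\end{thm*}

Beyond the classical homotopy theory of Kan complexes and generalities on model categories, we use two basic facts about right fibrations and Smith's recognition theorem. They are stated in Section~\ref{sec:prelim}. The only product we decompose is the prism $\Delta^1\times\Delta^n$.

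Two short computations from \cite{AS} remain, and we prove both: a cancellation property of marked edges, and the four cases of the pushout-product which involve the endpoint of a marked edge. The general pushout-product axiom and the fibrewise criterion are useful in their own right, but they are not part of the theorem, and we neither use nor reprove them.

\subsection{Structure of this paper}

Section~\ref{sec:prelim} collects the definitions and the results we quote. Section~\ref{sec:model} contains the proof. In \S\ref{ss:horns} we fill decorated horns, and in \S\ref{ss:prism} we show that restriction along a cofibration is a Kan fibration of mapping spaces. The doubling argument occupies \S\ref{ss:double}. In \S\ref{ss:ms} we deduce the theorem formally.

\section{Preliminaries}\label{sec:prelim}

We begin with the definitions of \cite[\S3]{AS}, keeping the labels used there.

\begin{definition}
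A \emph{marked biscaled} (mb) simplicial set is a simplicial set with a set of \emph{marked} edges, a set of \emph{thin} triangles and a set of \emph{lean} triangles. Degenerate edges are marked, degenerate triangles are thin, and thin triangles are lean. Morphisms preserve these three \emph{decorations}.

Fix a scaled simplicial set $S$, that is, a simplicial set with a set of thin triangles containing the degenerate ones. We regard $S$ as an mb simplicial set with all edges marked and all triangles lean, and we write $\mbS$ for the category of mb simplicial sets over it.
\end{definition}

The category $\mbS$ is locally presentable. Its colimits are formed on underlying simplicial sets and are decorated by the images of the decorated simplices. From now on, all maps of mb simplicial sets are maps over $S$.

\begin{notation}
We name simplices by their vertices, as in $012$ or $(0,1,n)$. We write $K/\Delta^{\{0,1\}}$ for the result of collapsing the edge $01$ of $K$ to a point. A simplicial map from $K$ to an mb simplicial set \emph{induces} decorations on $K$: a simplex is marked, thin or lean exactly when its image is. We say that $X$ \emph{extends along} $j\colon A\to B$ if every map $A\to X$ factors through $j$.
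\end{notation}

\begin{definition}\label{def:gen}
The \emph{generating anodyne maps} are of two kinds. Those of the first kind are the following inclusions. The target has the smallest decorations satisfying the stated condition, and the source has the induced ones.
\begin{itemize}
\item[(A1)] $\Lambda^n_i\subset\Delta^n$ for $0<i<n$, with $(i-1,i,i+1)$ thin.
\item[(A3)] $\Lambda^n_0/\Delta^{\{0,1\}}\subset\Delta^n/\Delta^{\{0,1\}}$ for $n\geq2$, with $(0,1,n)$ lean.
\item[(A4)] $\Lambda^n_n\subset\Delta^n$ for $n\geq2$, with $(n-1,n)$ marked and $(0,n-1,n)$ lean.
\item[(A5)] $\Lambda^1_1=\{1\}\subset\Delta^1$, with $01$ marked.
\end{itemize}
Those of the second kind are the identity on underlying simplicial sets.
\begin{center}\small
\begin{tabular}{llll}
\toprule
 & Simplicial set & Decorations of the source & Added in the target\\
\midrule
(A2) & $\Delta^4$ & $024$, $123$, $013$, $134$, $012$ thin & $034$, $014$ thin\\
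(S1) & $\Delta^2$ & $012$ thin; $01$, $12$ marked & $02$ marked\\
(S2) & $\Delta^2$ & $012$ lean & $012$ thin\\
(S3) & $\Delta^3$, for $i=1,2$ & $(i-1,i,i+1)$ thin; all faces but $d_i$ lean & $d_i$ lean\\
(S4) & $\Delta^3/\Delta^{\{0,1\}}$ & all faces but $d_0$ lean & $d_0$ lean\\
(S5) & $\Delta^3$ & $23$ marked; all faces but $d_3$ lean & $d_3$ lean\\
(E) & any Kan complex & all triangles thin & all edges marked\\
\bottomrule
\end{tabular}
\end{center}
Each of these maps is taken with every possible map from its target to $S$. An object $p\colon X\to S$ is a \emph{2-Cartesian fibration} if it extends along all generating anodyne maps.
\end{definition}

\begin{definition}
A \emph{cofibration} is a map which is injective on underlying simplicial sets. Every cofibration is a transfinite composite of pushouts of the following \emph{generating cofibrations}, which carry no decorations beyond those mentioned:
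\begin{itemize}
\item[(C1)] the inclusion $\partial\Delta^n\subset\Delta^n$, for $n\geq0$;
\item[(C2)] the map which marks the edge of $\Delta^1$;
\item[(C3)] the map which makes the triangle of $\Delta^2$ lean;
\item[(C4)] the map which makes the lean triangle of $\Delta^2$ thin.
\end{itemize}
\end{definition}

\begin{definition}
For a simplicial set $K$ and $A\in\mbS$, let $K\otimes A$ be the product $K\times A$, with decorations and map to $S$ induced by the projection to $A$. Define a simplicial set $\Map(A,X)$ by
\[
\Map(A,X)_n=\Hom(\Delta^n\otimes A,X).
\]
\end{definition}

This is the space denoted $\Map^{\simeq}_S(A,X)$ in \cite{AS}. The action $\otimes$ is associative and preserves colimits in each variable. Thus $\mbS$ is enriched, tensored and cotensored over $\sSet$, and $\Map(-,X)$ takes colimits to limits. For a monomorphism $\kappa\colon K\to L$ of simplicial sets and a cofibration $c\colon A\to B$, the pushout-product
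\[
\kappa\wedge c\colon\ (K\otimes B)\amalg_{K\otimes A}(L\otimes A)\longrightarrow L\otimes B
\]
is a cofibration. By adjunction, $X$ extends along $\kappa\wedge c$ if and only if $\Map(c,X)$ has the right lifting property against $\kappa$.

We will quote the following two results.

\begin{proposition}[{duals of \cite[Prop.~2.1.2.6, Lem.~2.1.3.3]{HTT}}]\label{prop:right}
Let $\iota$ be the inclusion $\{1\}\subset\Delta^1$. A map of simplicial sets is a right fibration if and only if it has the right lifting property against $\iota\wedge\kappa$ for every monomorphism $\kappa$. A right fibration whose target is a Kan complex is a Kan fibration.
\end{proposition}

\begin{theorem}[{Smith; see \cite[Thm.~1.7]{Be} and \cite[\S A.2.6]{HTT}}]\label{thm:smith}
Let $\mathcal C$ be a locally presentable category and $I$ a set of morphisms, with weak saturation $\operatorname{cof}(I)$. Let $W$ be a class of morphisms such that
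\begin{enumerate}
\item[(a)] every map with the right lifting property against $I$ lies in $W$;
\item[(b)] $\operatorname{cof}(I)\cap W$ is closed under pushouts and transfinite composition;
\item[(c)] $W$ is the preimage of the weak homotopy equivalences under an accessible functor $\mathcal C\to\sSet$.
\end{enumerate}
Then $\mathcal C$ has a combinatorial model structure with cofibrations $\operatorname{cof}(I)$ and weak equivalences $W$.
\end{theorem}

Condition (c) supplies the remaining hypotheses in the usual formulation. It implies that $W$ is closed under retracts, satisfies two-out-of-three, and is an accessible class of maps, so that the solution set condition holds \cite[Props.~1.15, 1.18]{Be}.

\section{The model structure}\label{sec:model}

All of the combinatorics goes into the following statement.

\begin{proposition}\label{prop:key}
Let $p\colon X\to S$ be a 2-Cartesian fibration.
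\begin{enumerate}
\item[(i)] For every cofibration $c$, the map $\Map(c,X)$ is a Kan fibration between Kan complexes.
\item[(ii)] For every generating anodyne map $j$, the map $\Map(j,X)$ is a trivial Kan fibration.
\end{enumerate}
\end{proposition}

We fix $p\colon X\to S$ until the end of \S\ref{ss:double}, and prepare the proof with two lemmas.

\subsection{Admissible horns and marked edges}\label{ss:horns}

It is convenient to allow the generating horns to carry additional decorations.

\begin{definition}\label{def:adm}
An \emph{admissible horn} of dimension $n$ is an inclusion $A\subset B$ in $\mbS$, where $A$ has the induced decorations, of one of three types:
\begin{itemize}
\item \emph{inner}: $\Lambda^n_i\subset\Delta^n$ with $0<i<n$, where $(i-1,i,i+1)$ is thin;
\item \emph{left}: $\Lambda^n_i/\Delta^{\{0,1\}}\subset\Delta^n/\Delta^{\{0,1\}}$ with $i=0$ and $n\geq2$, where $(0,1,n)$ is lean;
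\item \emph{right}: $\Lambda^n_i\subset\Delta^n$ with $i=n\geq1$, where $(n-1,n)$ is marked and $(0,n-1,n)$ is lean.
\end{itemize}
Exactly two non-degenerate simplices of $B$ lie outside $A$: the top simplex and its $i$-th face, which we call the \emph{missing face}.
\end{definition}

\begin{lemma}\label{lem:fill}
The object $X$ extends along an admissible horn $A\subset B$ in each of the following cases:
\begin{enumerate}
\item[(a)] the missing face is neither a marked edge nor a lean triangle;
\item[(b)] the dimension is $3$ and every triangle of $B$ is lean.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $A\to X$, one of (A1), (A3), (A4), (A5) provides a simplicial extension $g\colon B\to X$ over $S$ which preserves the decorations named in Definition~\ref{def:adm}. If the top simplex is an edge or a triangle, then it is one of the named simplices, so its image is marked or lean, respectively. In case (b), the image of the missing face is lean by (S3), (S4) or (S5), according to the type of the horn. Hence in both cases $g$ preserves marked edges and lean triangles. A thin triangle of $B$ is then sent to a lean triangle lying over a thin triangle of $S$, and this is thin by (S2).
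\end{proof}

The next statement is essentially \cite[Lem.~3.7]{AS}, and the reduction in the second half of the proof is taken from there.

\begin{lemma}\label{lem:cancel}
Let $\sigma$ be a thin triangle of $X$. If $d_0\sigma$ and $d_1\sigma$ are marked, then so is $d_2\sigma$.
\end{lemma}

\begin{proof}
Suppose first that $p(\sigma)=s_0e$ for an edge $e$ of $S$, and let $z$ be the last vertex of $\sigma$. Let $D^m$ be the simplex $\Delta^m\star\Delta^0=\Delta^{m+1}$, mapped to $S$ by $s_0^me$, with all triangles thin and with the edges $(l,m+1)$ marked. The maps $D^m\to X$ sending the last vertex to $z$ are the $m$-simplices of a simplicial set $K$. To extend a map $\partial\Delta^m\to K$ over $\Delta^m$ is to extend along the right admissible horn $\Lambda^{m+1}_{m+1}\subset D^m$. This is possible by Lemma~\ref{lem:fill}, using (b) if $m=2$ and (a) otherwise. Thus $K$ is a contractible Kan complex. Deleting the last vertex defines a simplicial map $K\to X$ which sends all triangles to thin triangles. By (E), it sends all edges to marked edges. But $\sigma$ is an edge of $K$, and its image is $d_2\sigma$.

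In general, put $f=d_2\sigma$. By (A5) there is a marked edge $\hat f$ over $p(f)$ with the same target as $f$. By Lemma~\ref{lem:fill}(a) there are thin triangles $\tau$ over $p(\sigma)$ and $\rho$ over $s_0p(f)$ with
\[
d_0\tau=d_0\sigma,\qquad d_2\tau=\hat f,\qquad d_0\rho=\hat f,\qquad d_1\rho=f.
\]
The edge $d_1\tau$ is marked by (S1). The triangles $\tau,\sigma,\rho$ form the faces $d_0,d_1,d_3$ of a horn $\Lambda^3_2\to X$ over $s_0p(\sigma)$. By Lemma~\ref{lem:fill}(b), it has a filler $\omega$ all of whose faces are thin. The triangle $d_2\omega$ lies over $s_0p(d_1\sigma)$, and its faces $d_0,d_1,d_2$ are $d_1\tau$, $d_1\sigma$, $d_2\rho$. By the first paragraph, $d_2\rho$ is marked. Applying (S1) to $\rho$ shows that $f$ is marked.
\end{proof}

\subsection{Restriction along cofibrations}\label{ss:prism}

Part (i) comes from the usual decomposition of a prism, as in \cite[Prop.~2.1.2.6]{HTT} and the (A5) cases of \cite[Prop.~3.10]{AS}. As in \cite{Ng}, only one end of the prism has to be considered.

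\begin{proof}[Proof (of Proposition~\ref{prop:key}(i))]
We claim that $X$ extends along $\iota\wedge c$ for every cofibration $c\colon A\to B$. The cofibrations with this property form a weakly saturated class, so we may assume that $c$ is a generator. Then $B$ has underlying simplicial set $\Delta^n$. Write $l$ and $l'$ for the vertices $(0,l)$ and $(1,l)$ of $\Delta^1\otimes B$. Every edge $ll'$ is marked, and every triangle containing such an edge is thin. The maximal simplices of the prism are
\[
\sigma_k=(0,\dots,k,k',\dots,n'),\qquad 0\leq k\leq n.
\]

For (C1), attach $\sigma_0,\dots,\sigma_n$ in this order. When we reach $\sigma_k$, all of its codimension one faces are present except the one opposite $k'$. It is therefore attached along $\Lambda^{n+1}_{k+1}$, which is an inner admissible horn for $k<n$ and a right admissible horn for $k=n$. The missing face projects to the top simplex of $B$, so it is undecorated, and Lemma~\ref{lem:fill}(a) applies.

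In the other cases $\iota\wedge c$ is bijective on simplices, and we need only check that certain simplices have decorated images in $X$.
\begin{itemize}
\item[(C2)] The edge $0'1'$ is marked. Hence $01'$ is marked by (S1) applied to $\sigma_0$, and $01$ is marked by Lemma~\ref{lem:cancel} applied to $\sigma_1$.
\item[(C3)] The triangle $0'1'2'$ is lean. Applying (S3) to $\sigma_0$, then (S3) to $\sigma_1$, then (S5) to $\sigma_2$, we find that $01'2'$, $012'$ and $012$ are lean.
\item[(C4)] All triangles are lean and lie over thin triangles, so they are thin by (S2).
\end{itemize}
This proves the claim.

Now let $c\colon A\to B$ be any cofibration and $\kappa$ any monomorphism of simplicial sets. By the claim, $X$ extends along $\iota\wedge(\kappa\wedge c)\cong(\iota\wedge\kappa)\wedge c$. By Proposition~\ref{prop:right}, $\Map(c,X)$ is a right fibration. In particular $\Map(A,X)\to\Map(\varnothing,X)=\Delta^0$ is a right fibration, so $\Map(A,X)$ is a Kan complex. Hence $\Map(c,X)$ is a Kan fibration.
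\end{proof}

\subsection{Doubling a vertex}\label{ss:double}

We come to the central construction.

\begin{construction}\label{con:double}
Let $j\colon A\to B$ be an admissible horn, with $n$ and $i$ as in Definition~\ref{def:adm}. Put $v=n$ if $j$ is left and $v=0$ otherwise, so that $v\neq i$. Let $\pi\colon\Delta^{n+1}\to\Delta^n$ be the degeneracy with $\pi(v)=\pi(v+1)=v$. Let $\delta_0,\delta_1$ be its two sections, with $\delta_\epsilon(v)=v+\epsilon$. If $j$ is left, these three maps are the identity on $\Delta^{\{0,1\}}$, and we collapse this edge throughout.

We obtain a map $\pi\colon B'\to B$ with sections $\delta_0$ and $\delta_1$. Give $B'$ the decorations and the map to $S$ induced by $\pi$, and consider the subobjects
\[
\widetilde A=\pi^{-1}(A),\qquad A'=\widetilde A\cup\delta_0(B)\cup\delta_1(B)
\]
with their induced decorations. We call the inclusion $j'\colon A'\to B'$ the \emph{double} of $j$.
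\end{construction}

\begin{lemma}\label{lem:double}
For every admissible horn $j\colon A\to B$, the following hold.
\begin{enumerate}
\item[(1)] The double $j'$ is an admissible horn, and $X$ extends along it.
\item[(2)] The maps $\delta_0,\delta_1$ exhibit $A'$ as the pushout $\widetilde A\amalg_{A\amalg A}(B\amalg B)$.
\item[(3)] The maps $\pi\colon B'\to B$ and $\pi\colon\widetilde A\to A$ are simplicial homotopy equivalences in $\mbS$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The horn $\Lambda^n_i$ is the union of the faces opposite the vertices $l\neq i$. For $l\neq v$, the preimage of such a face is the face opposite the single vertex $\pi^{-1}(l)$. For $l=v$, it is the intersection of the faces opposite $v+1$ and $v$, and these two faces are the images of $\delta_0$ and $\delta_1$. Hence $A'$ is the horn $\Lambda^{n+1}_{i'}$ with $i'=\pi^{-1}(i)$, its edge $01$ being collapsed in the left case. The simplices which Definition~\ref{def:adm} names for $j'$ are sent by $\pi$ to those it names for $j$. So $j'$ is admissible, of the same type as $j$.

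If $n\geq3$, the missing face of $j'$ has dimension at least $3$, and Lemma~\ref{lem:fill}(a) applies. If $n=2$, every triangle of $B$ is lean. The same then holds in $B'$, and Lemma~\ref{lem:fill}(b) applies. If $n=1$, then $j'$ is $\Lambda^2_2\subset\Delta^2$ with the triangle thin and all edges marked. Disregarding the marking of $01$, we find a thin filler by Lemma~\ref{lem:fill}(a). Its edge $01$ is marked by Lemma~\ref{lem:cancel}.

(2) Since $\pi\delta_\epsilon=\id$, each $\delta_\epsilon$ identifies $B$ with its image, including the decorations, and $\delta_\epsilon(B)\cap\widetilde A=\delta_\epsilon(A)$. We saw in (1) that $\delta_0(B)\cap\delta_1(B)\subset\widetilde A$. The claim follows.

(3) We have $\pi\delta_0=\id$. The inequality $\delta_0\pi\leq\id$ of maps $[n+1]\to[n+1]$ defines a homotopy $h\colon\Delta^1\times B'\to B'$ of simplicial maps from $\delta_0\pi$ to $\id$. (In the left case the homotopy is stationary on $\Delta^{\{0,1\}}$, so it descends to the quotient.) It satisfies $\pi h=\pi\circ\operatorname{pr}_{B'}$. As the structure of $B'$ is induced by $\pi$, it follows that $h$ is a map $\Delta^1\otimes B'\to B'$ in $\mbS$, and that it carries $\Delta^1\otimes\widetilde A$ into $\widetilde A$.
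\end{proof}

\begin{proof}[Proof (of Proposition~\ref{prop:key}(ii))]
By part (i), it suffices to show that the fibres of $\Map(j,X)$ are contractible. They are non-empty because $X$ extends along $j$. If $j$ is a generator of the second kind, it is bijective on simplices. Then $\Map(j,X)$ is injective, and each fibre is a point.

The remaining generators belong to the class $\mathcal H$ of admissible horns along which $X$ extends. By Lemma~\ref{lem:double}(1), this class is closed under doubling. We prove by induction on $k\geq-1$ that
\[
\text{for every $j\in\mathcal H$, every fibre of $\Map(j,X)$ is $k$-connected.}
\]
For $k=-1$ this says that the fibres are non-empty, which holds by the definition of $\mathcal H$.

Assume the statement for $k$. Let $j\colon A\to B$ be in $\mathcal H$, and let $F$ be the fibre of $\Map(j,X)$ over $a\colon A\to X$. Consider the Kan fibrations
\[
\Map(B',X)\xrightarrow{\ \Map(j',X)\ }\Map(A',X)\longrightarrow\Map(\widetilde A,X),
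\]
and let $P$ be the fibre of their composite over $a\pi$. By Lemma~\ref{lem:double}(2), the fibre of the second map over $a\pi$ is $F\times F$. We obtain a factorization of the diagonal
\[
F\xrightarrow{\ \pi^*\ }P\xrightarrow{\ (\delta_0^*,\delta_1^*)\ }F\times F,
\]
in which the second map is a pullback of $\Map(j',X)$. The first map is a homotopy equivalence. Indeed, it is induced on fibres by a map of Kan fibrations which, by Lemma~\ref{lem:double}(3), is a homotopy equivalence on total spaces and on bases.

Thus $P$ is a path object for $F$. For any two vertices of $F$, the space of paths between them is therefore homotopy equivalent to a fibre of $\Map(j',X)$, which is $k$-connected by the inductive hypothesis. Since $F$ is non-empty, it is $(k+1)$-connected.
\end{proof}

\subsection{The model structure}\label{ss:ms}

The rest of the argument is formal.

\begin{definition}
A map $f$ in $\mbS$ is a \emph{weak equivalence} if $\Map(f,X)$ is a homotopy equivalence of Kan complexes for every 2-Cartesian fibration $X$. We write $W$ for the class of weak equivalences.
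\end{definition}

The class $W$ satisfies two-out-of-three and contains the simplicial homotopy equivalences. By Proposition~\ref{prop:key}(i), a cofibration $c$ satisfies
\begin{equation}\label{eq:triv}
c\in W\iff\text{$\Map(c,X)$ is a trivial Kan fibration for all 2-Cartesian fibrations $X$.}\tag{$*$}
\end{equation}
Hence the cofibrations in $W$ are closed under pushouts and transfinite composition. By Proposition~\ref{prop:key}(ii), they include the generating anodyne maps.

\begin{lemma}\label{lem:acc}
The class $W$ is the preimage of the weak homotopy equivalences under an accessible functor $\mbS\to\sSet$.
\end{lemma}

\begin{proof}
Every edge of a Kan complex lies in a countable Kan subcomplex. We may therefore restrict (E) to countable complexes, and the 2-Cartesian fibrations are defined by a set of generating anodyne maps. The small object argument gives an accessible functor $R$ (see \cite[Prop.~7.1]{Du}) with values in 2-Cartesian fibrations, together with a natural map $A\to RA$ which is a transfinite composite of pushouts of these generators. This map lies in $W$, so $f\in W$ if and only if $Rf\in W$.

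Let $\mathcal G$ be the set of sources and targets of the generating cofibrations over $S$. For a map $g\colon Y\to Z$ between 2-Cartesian fibrations, the following are equivalent:
\begin{enumerate}
\item[(1)] $g\in W$;
\item[(2)] $g$ is a simplicial homotopy equivalence;
\item[(3)] $\Map(A,g)$ is a homotopy equivalence for every $A$;
\item[(4)] $\Map(A,g)$ is a homotopy equivalence for every $A\in\mathcal G$.
\end{enumerate}
Indeed, (2) implies all the others. Each of (1) and (3) implies (2), by the Yoneda lemma in the category of 2-Cartesian fibrations with hom-sets $\pi_0\Map(-,-)$. Finally, every map $\varnothing\to A$ is a transfinite composite of pushouts of generating cofibrations. By Proposition~\ref{prop:key}(i), the functors $\Map(-,Y)$ and $\Map(-,Z)$ turn these colimits into pullbacks along Kan fibrations and limits of towers of Kan fibrations, all between Kan complexes. Such limits preserve levelwise homotopy equivalences, so (4) implies (3) by transfinite induction.

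The accessible functor $\coprod_{A\in\mathcal G}\Map(A,R(-))$ therefore has the required property.
\end{proof}

\begin{theorem}\label{thm:main}
For every scaled simplicial set $S$, the category $\mbS$ carries a unique model structure in which
\begin{itemize}
\item[C)] the cofibrations are the maps whose underlying simplicial map is a monomorphism;
\item[F)] the fibrant objects are the 2-Cartesian fibrations.
\end{itemize}
This model structure is left proper, combinatorial and simplicial. Its class of weak equivalences is $W$.
\end{theorem}

\begin{proof}
We apply Theorem~\ref{thm:smith} to the generating cofibrations and $W$. Condition (b) was noted above, and (c) is Lemma~\ref{lem:acc}. For (a), let $f\colon A\to B$ have the right lifting property against all cofibrations. Lifting against $\varnothing\to B$ gives a section $g$. Lifting against $\partial\Delta^1\otimes A\to\Delta^1\otimes A$ gives a homotopy from $gf$ to $\id_A$. Hence $f\in W$, and we obtain a combinatorial model structure satisfying C). It is left proper because every object is cofibrant.

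The generating anodyne maps are trivial cofibrations, so every fibrant object is a 2-Cartesian fibration. Conversely, let $X$ be a 2-Cartesian fibration and $c$ a trivial cofibration. By \eqref{eq:triv}, the map $\Map(c,X)$ is surjective on vertices, that is, $X$ extends along $c$. This proves F).

Let $\kappa\colon K\to L$ be a monomorphism of simplicial sets and $c\colon A\to B$ a cofibration. We know that $\kappa\wedge c$ is a cofibration. For a 2-Cartesian fibration $X$, we can identify $\Map(\kappa\wedge c,X)$ with
\[
\Map(B,X)^L\longrightarrow\Map(B,X)^K\times_{\Map(A,X)^K}\Map(A,X)^L.
\]
Since $\Map(c,X)$ is a Kan fibration, this is a trivial Kan fibration whenever $\kappa$ or $\Map(c,X)$ is a weak homotopy equivalence. By \eqref{eq:triv}, the cofibration $\kappa\wedge c$ is trivial whenever $\kappa$ or $c$ is. The model structure is therefore simplicial.

Finally, a model structure is determined by its cofibrations and its fibrant objects \cite[Prop.~E.1.10]{Jo}, which gives uniqueness.
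\end{proof}

\end{document}
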